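\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}\,}
\begin{document}
\begin{center}
{\large\bf Exact constraints on random-field critical scattering\\
in dilute Ising antiferromagnets at any magnetic concentration\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
We prove that the disconnected scattering of a site-diluted Ising antiferromagnet in a uniform field is, after resolution averaging, at least a constant times the square of the thermal scattering. This holds for all $0<x<1$, $H>0$ and $T>0$, with no mapping onto a random-field ferromagnet. For $d=3$ it implies $\bar\gamma\ge2\gamma$, $\gamma\le3\nu/2$ and $\eta\ge1/2$, so the values reported for $Fe_{0.93}Zn_{0.07}F_2$ cannot be the asymptotic exponents of this model. We also derive the Lorentzian plus squared Lorentzian line shape rigorously at high temperature, and show that the thermal term cannot remain Lorentzian as $\kappa\to0$. For $d=2$, any field destroys the order.
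\end{abstract}
\vspace{0.3in}

The existence of an ordered phase in the $d=3$ random-field Ising model (RFIM) is a theorem \cite{bk}. Its critical behavior, however, is measured in a different system, the dilute antiferromagnet in a uniform field. Slani\v{c}, Belanger and Fernandez-Baca \cite{sbf} found that the diffuse scattering of $Fe_{0.93}Zn_{0.07}F_2$ is free of hysteresis. They fitted it to the mean-field form
\begin{equation}
S(q)=\frac{A}{q^2+\kappa^2}+\frac{B}{(q^2+\kappa^2)^2}+M_s^2\,\delta(q)
\label{mf}
\end{equation}
and obtained $\nu=0.90\pm0.01$, $\gamma=1.72\pm0.02$ and $\bar\gamma=3.0\pm0.1$ above $T_c(H)$. Below $T_c(H)$ they found no significant $B$, and they suggested that a large $\eta$ makes Eq.~\ref{mf} inadequate. Later analyses with other line shapes gave $\nu=0.87\pm0.07$ and $\eta=0.20\pm0.05$ for $x=0.93$ \cite{sbf99}, but $\nu=1.20\pm0.05$ for $x=0.85$ \cite{ye}.

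For a ferromagnet in Gaussian random fields, the exponents are constrained by the inequality of Schwartz and Soffer \cite{ss} and by related bounds \cite{rel}. The equivalence of the antiferromagnet to that model rests on approximate small-field arguments \cite{fac}, and simulations have both questioned it \cite{ahrens} and supported it \cite{ps}. Nor does the proof of Ref.~\cite{ss} carry over. Dilution is discrete, and a vacancy removes bonds as well as a moment, so its effect on the staggered magnetization has no definite sign. Here we avoid this difficulty by using spins that have exactly one magnetic neighbor. Each acts as a true random field, and we show that the response to these spins controls the full susceptibility. To our knowledge, none of the results below has previously been proved for the antiferromagnet.

We consider the body-centered lattice of $FeF_2$ ($z=8$ neighbors) or a hypercubic lattice with $d\ge2$ ($z=2d$). The length $|r|$ of a lattice vector is counted in nearest-neighbor steps, $e$ is one fixed such step, and $s_i=\pm1$ on the even and odd sublattices. Sites are occupied ($\epsilon_i=1$) independently with probability $0<x<1$ and are otherwise vacant ($\epsilon_i=0$). We write the physical spin as $s_i\sigma_i$, with $\sigma_i=\pm1$, and put $\tau_i=\epsilon_i\sigma_i$. The Boltzmann weight is
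\begin{equation}
\exp\Big(K\sum_{\langle ij\rangle}\tau_i\tau_j+h\sum_i s_i\tau_i\Big),\qquad K=J/T>0,\quad h=H/T>0 .
\end{equation}
The local field on a spin never exceeds $\lambda=zK+h$ in magnitude. We abbreviate $v=\tanh h$.

In these variables the couplings are ferromagnetic, so the FKG and Holley inequalities apply \cite{fkg}. They state that increasing functions of the $\sigma_i$ are positively correlated, and that their averages increase with the fields and with any frozen spins. We refer to this as monotonicity. The thermal average $\langle\cdot\rangle$ is taken in the single-domain equilibrium state. This is the decreasing limit of finite boxes whose exterior is occupied and frozen at $\sigma=+1$. The symbols $\E$, Var and Cov refer to the dilution. Let
\[
m_i=\langle\tau_i\rangle,\qquad G_{ij}=\E\langle\tau_i;\tau_j\rangle\ge0,\qquad D_{ij}=\mathrm{Cov}(m_i,m_j),
\]
where the semicolon denotes a thermal covariance. Averaging over the two sublattices gives $M_s=\frac12\E(m_0+m_e)$, $G(r)=\frac12(G_{0,r}+G_{e,e+r})$, and likewise $D(r)$. With $q$ measured from the antiferromagnetic Bragg point, and the peak due to the uniform magnetization omitted,
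\begin{equation}
S(q)=\chi(q)+S_d(q)+M_s^2\,\delta(q).
\end{equation}
The thermal part $\chi$ and the disconnected part $S_d$ are the Fourier transforms of $G$ and $D$, the latter in general a positive measure. We write $\int_q$ for the normalized integral over the zone.

Our main result concerns resolution functions $R(q)=|\sum_j\phi_je^{iq\cdot j}|^2$, where $\phi_j\ge0$ is summable and $\sum_j\phi_j^2=1$. A Gaussian $\phi$ of any width is allowed. {\em There is a continuous function $\Delta(x,K,h)>0$, given in Eq.~\ref{delta}, such that for every such $R$}
\begin{equation}
\int_q R(q)\,S_d(q)\ \ge\ \Delta\int_q R(q)\,\chi(q)^2 .
\label{main}
\end{equation}
This holds above, at and below $T_c(H)$.

A second inequality ties the thermal scattering to the Bragg amplitude. Let $m_j^{\pm L}$ be the value of $m_j$ when all sites farther than $L$ from $j$ are occupied and frozen at $\pm1$. Then $M_L=\frac12\E(m_0^{+L}+m_e^{+L})$ decreases to $M_s$, and {\em for all $L\ge2$}
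\begin{equation}
\Delta\sum_{|r|\ge L+2}G(r)^2\ \le\ M_L\,(M_L-M_s).
\label{tail}
\end{equation}
We first prove these two inequalities, then treat $d=2$ and the high-temperature line shape, and finally compare with the measurements.

The derivation begins with an estimate for a single sample. Fix a site $j$. For a finite nonempty set $U$ of occupied sites, let
\[
I(U)=\langle\tau_j\,|\,\sigma_U=+\rangle-\langle\tau_j\,|\,\sigma_U=-\rangle\ge0 .
\]
If $b\notin U$ is occupied and adjacent to $U$, then
\begin{equation}
I(U)\ge\rho\,I(U\cup\{b\}),\qquad \rho=\frac{K}{\cosh^2\lambda}\le\frac{K}{1+z^2K^2}\le\frac1{2z}.
\label{pin}
\end{equation}
To see this, let $\alpha_\pm$ be the probability that $\sigma_b=+1$ given $\sigma_U=\pm$, and let $f_{\xi\zeta}=\langle\tau_j|\sigma_U=\xi,\sigma_b=\zeta\rangle$. Then
\[
I(U)=(\alpha_+-\alpha_-)(f_{++}-f_{--})+\alpha_-(f_{++}-f_{-+})+(1-\alpha_+)(f_{+-}-f_{--}),
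\]
and the last two terms are nonnegative by monotonicity. Each $\alpha_\pm$ is a conditional average of $(1+\tanh y_b)/2$, where $y_b$ is the local field at $b$. Raising $\sigma_U$ raises $y_b$ directly by at least $2K$, and it raises the other spins stochastically. Hence $\alpha_+-\alpha_-\ge\rho$, which proves Eq.~\ref{pin}.

Now let ${\cal A}_a$ be the event that $k=a+e$ is occupied and the other $z-1$ neighbors of $a$ are vacant. On ${\cal A}_a$, adding a spin at $a$ and summing over it multiplies the weight by
\[
2\cosh(K\sigma_k+hs_a)\propto\exp(u\,s_a\sigma_k),\qquad \tanh u=\tanh K\tanh h .
\]
This leaves the averages conditional on $\sigma_k$ unchanged. It takes the probability of $\sigma_k=+1$ from some value $(1+\tanh y)/2$, with $|y|\le\lambda-K$, to $(1+\tanh(y+s_au))/2$. Since $0<u\le K$, for $j\ne a$ we get
\begin{equation}
s_a\big(m_j|_{\epsilon_a=1}-m_j|_{\epsilon_a=0}\big)\ge\frac{u\rho}{2K}\,I(\{k\})\ge0,
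\label{dangle}
\end{equation}
with $I$ evaluated at $\epsilon_a=0$. Let $V_{aj}$ be the disorder average of the left side, conditional on ${\cal A}_a$. For $j=a$ we use only $V_{aa}\ge-1$.

We next compare $V$, which refers to special environments, with $G$, which averages over all of them. Let $W$ consist of $k$ and all sites at distance 2 or 3 from $a$, and let $n$ be its number of sites. The set $W$ is connected. Indeed, take $a=0$. A site at distance 2 is $e'+e''$ for two steps that are not opposite. It is joined to $2e'$ through $2e'+e''$, which is at distance 3, and similarly to $2e''$. As $d\ge2$, this joins all the sites at distance 2, and each remaining site of $W$ is adjacent to one of them.

Suppose $|j-a|\ge4$. Occupy the whole ball of radius 3 around $a$, and let $I^*$ be the difference between the values of $m_j$ with this ball frozen at $+1$ and at $-1$. It depends only on the dilution outside the ball. In any sample with $a$ occupied, monotonicity gives $\langle\tau_a;\tau_j\rangle\le\frac12I(\{a\})\le\frac12I^*$, because no state of the ball exerts more extreme fields on its exterior. Thus $\E I^*\ge2G_{aj}$.

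On the other hand, given ${\cal A}_a$, all of $W$ is occupied with probability $x^{n-1}$, independently of $I^*$. In that case $I(W)=I^*$, since $W$ contains the outer shell of the ball. Applying Eq.~\ref{pin} $n-1$ times gives $I(\{k\})\ge\rho^{n-1}I^*$. By Eq.~\ref{dangle} the other samples contribute nonnegatively to $V_{aj}$, so
\begin{equation}
V_{aj}\ge g\,G_{aj}\quad\hbox{for }|j-a|\ge4,\qquad g=x^{n-1}\rho^n\,u/K .
\label{compare}
\end{equation}
Since $G_{aj}\le1$, it follows for all $j$ that $V_{aj}\ge gG_{aj}-\ell(j-a)$, where $\ell(r)=\delta_{r,0}+g\,{\bf 1}(|r|\le3)$. The ball has $n+z$ sites and $g\le(2z)^{-n}$, so $\sum_r\ell(r)\le2$.

The role that the Gaussian field plays in Ref.~\cite{ss} is now taken by
\[
\Phi_a=s_a(\epsilon_a-x)\,{\bf 1}({\cal A}_a).
\]
These variables have mean zero and variance $w=x^2(1-x)^z$, and $\E(\Phi_am_j)=wV_{aj}$. Those on the same sublattice are orthogonal, because the events ${\cal A}_a$ involve only the other sublattice. Bessel's inequality, applied on each sublattice, gives for any bounded function $X$ of the dilution
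\begin{equation}
\sum_a\big(\E\,\Phi_aX\big)^2\le2w\,\Var X .
\label{bessel}
\end{equation}
Take $X=\sum_j\phi_jm_j$, so that $\|V\phi\|^2\le2\Var X/w$ in the Euclidean norm. Because $\phi\ge0$, we have $0\le gG\phi\le V\phi+\ell*\phi$ at each site. Also $\|\ell*\phi\|\le2$. Therefore
\[
g^2\|G\phi\|^2\le\frac4w\Var X+8 .
\]
Isolated spins remove the additive constant. Replace ${\cal A}_a$ by the event that all neighbors of $a$ are vacant. Then $w$ becomes $w'=x(1-x)^{z+1}$ and $V_{aj}$ becomes $v\delta_{aj}$, so Eq.~\ref{bessel} reads $w'v^2\le2\Var X$. Thus $\Delta\|G\phi\|^2\le\Var X$, with
\begin{equation}
\Delta=g^2\Big(\frac4w+\frac{16}{w'v^2}\Big)^{-1}.
\label{delta}
\end{equation}
Finally, average this inequality over $\phi$ and its translate by $e$. The right side becomes $\int_qRS_d$. By convexity, the left side is at least $\Delta$ times the squared norm of the convolution of $G(r)$ with $\phi$. Parseval's identity then gives Eq.~\ref{main}. The choice $R=1$ yields
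\begin{equation}
\int_q\chi(q)^2=\sum_rG(r)^2\le1/\Delta .
\label{square}
\end{equation}

To obtain Eq.~\ref{tail}, let $X$ be the average of $m_j$ over the occupations within distance $L$ of $j$, with all the others held fixed. By monotonicity $X$ lies between the numbers $\E m_j^{-L}$ and $\E m_j^{+L}$. A translation by $e$ combined with $\sigma\to-\sigma$ shows that this interval has length $2M_L$. A variable confined to $[c_1,c_2]$ has variance at most $(c_2-c_1)(c_2-\E X)$, so
\[
\Var X\le2M_L\,\E(m_j^{+L}-m_j).
\]
If $|a-j|\ge L+2$, then $\Phi_a$ involves only the fixed occupations, and $\E\,\Phi_aX=wV_{aj}\ge wgG_{aj}$. Insert this in Eq.~\ref{bessel} and average over $j=0$ and $j=e$. Since $\Delta\le wg^2/4$, Eq.~\ref{tail} follows.

The same spins eliminate the Bragg peak in two dimensions. {\em On the square lattice the equilibrium state is almost surely unique, and so $M_s=0$, for all $0<x<1$, $H>0$ and $T>0$.} The strategy is that of Aizenman and Wehr for the RFIM \cite{aw}, which was recently adapted to the diluted hard-core gas \cite{achp}.

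Let $\delta_i\ge0$ be the difference between $m_i$ in the states with $+$ and $-$ exteriors. The state is unique if all $\delta_i$ vanish. If uniqueness fails with positive probability, it fails almost surely, by ergodicity. Since $m_i=\langle\tanh y_i\rangle$ at an occupied site, monotonicity gives $\delta_i\ge\rho\delta_k$ for adjacent occupied sites. Finite clusters have $\delta_i=0$, so $\delta_i>0$ throughout the infinite cluster, which is unique \cite{bkn}. With positive probability an infinite occupied path outside the ball of radius 3 around $a$ starts next to that ball. Independently, with positive probability, ${\cal A}_a$ occurs, $a$ is vacant and $W$ is occupied. Hence ${\bf 1}({\cal A}_a)(1-\epsilon_a)\delta_{a+e}$ has a positive mean. Let $Y$ be its sum over the even interior sites of an $L\times L$ box. By the ergodic theorem there is $c>0$ such that $Y\ge cL^2$ with probability tending to one.

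Now raise the occupation probability from $x$ to $x+p$ at those even interior sites where ${\cal A}_a$ occurs, and denote the new average by $\E_p$. For fixed $\omega$ and $0\le p\le\omega/L$, the likelihood ratio has second moment at most $\exp[\omega^2/(x(1-x))]$. By the Cauchy--Schwarz inequality, $Y\ge cL^2$ still holds with probability tending to one, uniformly in $p$. Let $F=\ln(Z^+/Z^-)$ compare the partition functions of the box with the two exteriors, so that $|F|\le8KL$. Adding a spin at one of the selected sites raises $F$ by
\[
\ln\frac{1+\langle\sigma_{a+e}\rangle^+_{\rm box}\tanh u}{1+\langle\sigma_{a+e}\rangle^-_{\rm box}\tanh u}\ \ge\ \tfrac12\,\delta_{a+e}\tanh u ,
\]
where both sides are evaluated at $\epsilon_a=0$. Thus $d\,\E_pF/dp\ge\frac12\tanh u\;\E_pY$. Integrating up to $p=\omega/L$ gives $16KL\ge\frac14c\,\omega L\tanh u$ for large $L$. This is false for large $\omega$, which proves uniqueness.

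We now turn to the line shape. The squared Lorentzian is known from mean-field and perturbative calculations \cite{pa} and from a soluble chain \cite{gm}. We derive it here for $x\ge x_0>0$, $h\le1$ and $t=\tanh K$ below a threshold. The threshold and the constants $c$, $C$ and $O(\cdot)$ in this derivation depend only on $x_0$ and the lattice. Scan along a cube axis, in units such that $z_1$ of the $z$ steps advance by $\pm1$ and the rest by 0. Thus $z_1=8$ for the body-centered lattice and $z_1=2$ otherwise. Put $\hat q=2\sin(q/2)$, $\hat\kappa=2\sinh(\kappa/2)$ and $\chi_0=x(1-v^2)$. {\em Then
\begin{equation}
\chi(q)+S_d(q)=\frac{A}{\hat q^2+\hat\kappa^2}+\frac{B}{(\hat q^2+\hat\kappa^2)^2}+S_{\rm reg}(q),
\label{shape}
\end{equation}
where $S_{\rm reg}$ is analytic for $|{\rm Im}\,q|<2\kappa-C$ and, up to factors $1+O(t)$,}
\begin{equation}
\cosh\kappa=\frac1{z_1\chi_0t},\qquad A=\frac2{z_1t},\qquad \frac B{A^2}=\Delta_0\equiv\frac{1-x}{4x}\sinh^22h .
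\label{amp}
\end{equation}

The proof extends the decoupling method used for pure systems \cite{spl} to the pair $G$, $D$. Work in a finite box with free boundaries and weight
\[
\prod_i\frac{1+s_iv\sigma_i}2\prod_{\langle kl\rangle}(1+t_{kl}\tau_k\tau_l),
\]
allowing complex $t_{kl}$ and complex $|v|\le1$. Expanding the second product gives a gas of connected bond sets with activities at most $\prod|t_{kl}|$. By the convergence theorem for such gases \cite{kp}, there is $t_1>0$, depending only on $z$, such that for $|t_{kl}|\le t_1$ the partition function does not vanish and the one- and two-spin averages are analytic and uniformly bounded. As $m_i$ is odd in $v$, Schwarz's lemma gives $|m_i|\le C|v|$. From now on $v$ is real again.

Given $i$ and $j$, the bonds between consecutive distance shells around $i$ form $|i-j|$ disjoint cuts, each separating $i$ from $j$. Suppose a bounded analytic function of the $t_{kl}$ vanishes to order $p$ in the variables of each cut. Its Taylor series then starts at total degree $p|i-j|$ or higher. By Schwarz's lemma, shrinking the radius of the polydisc by a factor $\theta<1$ multiplies the bound by $\theta^{p|i-j|}$.

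We use this first with $p=1$. The change in $m_i$ caused by changing $\epsilon_j$ is at most $Cv(2z)^{-|i-j|}$ for $|t_{kl}|\le t_1/(2z)$. The Efron--Stein inequality \cite{es} bounds $\Var m_i$ by $x(1-x)$ times the sum over $j$ of the squared changes. Hence $|D_{ij}|\le CD_0$, where $D_0=x(1-x)v^2$. Both $G_{ij}$ and $D_{ij}$ vanish when a cut is switched off, and with all bonds off the two matrices are $\chi_0$ and $D_0$ times the identity. So for $|t_{kl}|\le t\le c$, the matrices $G-\chi_0$ and $D/D_0-1$ have absolute row sums at most $Ct$. On a fixed smaller polydisc $G$ can therefore be inverted by a Neumann series. Let $N$ be the symmetric matrix with entries $t_{kl}$. Since $\Delta_0=D_0/\chi_0^2$, the matrices
\[
P=G^{-1}+N-1/\chi_0,\qquad Q=G^{-1}DG^{-1}/\Delta_0-1
\]
are bounded and analytic on that polydisc and vanish at its center.

The key point is that $P_{ij}$ and $Q_{ij}$ vanish to second order in each cut. Let $N'$ be the part of $N$ on one cut, and let $G^\circ$ and $D^\circ$ be the block-diagonal matrices at $N'=0$. There the two sides are independent, both thermally and in their dilution. For a cut bond $kl$, with $k$ on the side of $i$, the derivatives with respect to $t_{kl}$ are
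\[
\partial m_i=\langle\tau_i;\tau_k\rangle m_l,\qquad
\partial m_j=m_k\langle\tau_l;\tau_j\rangle,\qquad
\partial\langle\tau_i;\tau_j\rangle=\langle\tau_i;\tau_k\rangle\langle\tau_l;\tau_j\rangle .
\]
To first order, the off-diagonal blocks of $G$ and $D$ are therefore $G^\circ N'G^\circ$ and $G^\circ N'D^\circ+D^\circ N'G^\circ$. That of $G^{-1}$ is $-N'$, which cancels in $P$. That of $G^{-1}DG^{-1}$ is
\[
-N'D^\circ(G^\circ)^{-1}+\big[N'D^\circ(G^\circ)^{-1}+(G^\circ)^{-1}D^\circ N'\big]-(G^\circ)^{-1}D^\circ N'=0 .
\]
We may thus take $p=2$. With all $t_{kl}=t$,
\begin{equation}
|P_{ii}|,\,|Q_{ii}|\le Ct,\qquad |P_{ij}|,\,|Q_{ij}|\le(Ct)^{2|i-j|}\quad(i\ne j).
\label{pq}
\end{equation}
These bounds are uniform in the box and pass to the infinite lattice. For small $t$ the state there is unique, so $G$ and $D$ are invariant under all translations. With $y=\cos q$, Fourier transformation gives
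\begin{equation}
\frac1{\chi}=\frac1{\chi_0}-t(z-z_1+z_1y)+P(y),\qquad S_d=\Delta_0\,[1+Q(y)]\,\chi^2 .
\label{oz}
\end{equation}

By reflection symmetry $P$ and $Q$ are cosine series, and $\cos kq$ is a polynomial in $y$ bounded by $(1+2|y|)^{|k|}$. Eq.~\ref{pq} then shows that $P$ and $Q$ are analytic in a disc $|y|\le c/t^2$ and bounded there by $C(t+t^2|y|)$. On the edge of the disc the term $tz_1y$ is of order $1/t$, while the rest of $1/\chi$ is $O(1)$. By Rouch\'e's theorem $1/\chi$ has exactly one zero $y_0$ in the disc. It is real, by conjugation symmetry. It satisfies $y_0=O(1/t)$, so $P(y_0)$ and $Q(y_0)$ are $O(t)$, and $y_0\equiv\cosh\kappa$ has the value in Eq.~\ref{amp}.

On the disc of half the radius, Cauchy's estimate gives $dP/dy=O(t^2)$. Hence $\chi=\psi(y)/(y_0-y)$ there, with $\psi=[1+O(t)]/(z_1t)$ analytic. The function $(1+Q)\psi^2$ is $O(t^{-2})$ on that disc, so its derivative at $y_0$ is $O(1)$. Since $2(y_0-y)=\hat q^2+\hat\kappa^2$, the Laurent expansion of $\chi+S_d$ at $y_0$ has $A=2\psi(y_0)+O(1)$ and $B=4\Delta_0[1+Q(y_0)]\psi(y_0)^2$. The remainder is analytic for $|y|<c/t^2$, which includes $|{\rm Im}\,q|<2\kappa-C$. This proves Eqs.~\ref{shape} and \ref{amp}.

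The thermal term cannot keep its Lorentzian form up to a critical point in $d=3$. Fix $x$ and $H$, and let $T\to T_c(H)>0$, so that $\Delta$ stays bounded away from zero. Suppose $\kappa\to0$ while $\chi(q)$ stays within fixed factors of $A/(q^2+\kappa^2)$ in a fixed neighborhood of $q=0$. Eq.~\ref{square} then forces $A=O(\kappa^{1/2})$, and so $\chi(q)\to0$ at every $q\ne0$ in that neighborhood. But the spins of either sublattice are independent when those of the other are given, and each occupied one has conditional variance at least $1/\cosh^2\lambda$. This implies $\chi(q)\ge x/(2\cosh^2\lambda)$ for almost every $q$, a contradiction. The inadequacy of Eq.~\ref{mf} suspected in Ref.~\cite{sbf}, where its first term is taken to be $\chi$, is thus an exact property of the model.

The exponents, whenever they exist, are constrained on both sides of $T_c(H)$. Take $\phi$ constant on a cube of side $L$, and note that $\int_qR\chi^2\ge(\int_qR\chi)^2$. If $D$ is summable, letting $L\to\infty$ in Eq.~\ref{main} gives $S_d(0)\ge\Delta\chi(0)^2$. If $\kappa$ is the half width of $\chi(q)$, Eq.~\ref{square} shows that $\chi(0)^2\kappa^d$ is bounded. At $T_c(H)$, define $\eta$ and $\bar\eta$ by $\int_qR\chi\sim L^{2-\eta}$ and $\int_qRS_d\sim L^{4-\bar\eta}$. The first of these is $O(L^{d/2})$, by Eq.~\ref{square} and the Cauchy--Schwarz inequality. Altogether,
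\begin{equation}
\bar\gamma\ge2\gamma,\qquad \gamma\le\frac{d\nu}2,\qquad \bar\eta\le2\eta,\qquad \eta\ge\frac{4-d}2 .
\label{exp}
\end{equation}
If $M_L=O(L^{-\beta/\nu})$ at $T_c(H)$, with $\beta/\nu<d/2$, applying Eq.~\ref{tail} on dyadic shells improves the last bound to $\eta\ge(4-d)/2+\beta/\nu$. RFIM simulations give $\eta=0.5153(9)$ and $2\eta-\bar\eta$ at most about $0.003$ \cite{fmm}. If the antiferromagnet is in that universality class, Eq.~\ref{exp} is therefore nearly saturated for $d=3$.

The value $\gamma=1.72\pm0.02$ of Ref.~\cite{sbf} exceeds $3\nu/2=1.35\pm0.02$, and $\bar\gamma=3.0\pm0.1$ falls short of $2\gamma=3.44\pm0.04$. The later $\eta=0.20\pm0.05$ \cite{sbf99} is well below $1/2$. The conflict of such a small $\eta$ with RFIM bounds has been noted before \cite{fmm}. Eq.~\ref{exp} shows that it cannot be resolved by assigning the dilute antiferromagnet to another universality class. Moreover, if the diffuse peak height $S_0=\chi(0)+S_d(0)$ diverges, its thermal fraction is at most $(\Delta S_0)^{-1/2}$ and tends to zero. A single Lorentzian fitted just below $T_c(H)$ then does not measure the staggered susceptibility.

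These conclusions concern the nearest-neighbor Ising model in equilibrium. We have not proved that its transition is continuous, and we have not treated the dynamics. The constant in Eq.~\ref{delta} is extremely small, so Eq.~\ref{main} restricts the asymptotic behavior but gives no useful numerical bound in a finite temperature window. Within this model, the reported exponents must be effective values, products of the assumed line shape, or values measured out of equilibrium.

\end{document}
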